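\documentclass[a4paper]{amsart}

\title{The exact range of Tannaka--Kre\u{\i}n duality among Roelcke-precompact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, bbm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbbm{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Un}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}_G}
\newcommand{\RG}{\mathcal{R}_G}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Hc}{\mathbf{H}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
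\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{maintheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\begin{abstract}
Barritault proved that the Tannaka monoid $\T(G)$ of a Roelcke-precompact non-archimedean Polish group $G$ is its Hilbert compactification $\Hc(G)$. We determine all the Roelcke-precompact topological groups for which $\T(G)=\Hc(G)$. They are those whose unitary representations are sums of representations induced from finite dimensional representations of open subgroups. Equivalently, $\Hc(G)$ is an inverse monoid, or Wiener's lemma holds in the algebra of matrix coefficients. For a closed subgroup of a unitary group, this happens exactly when $G$ is non-archimedean modulo a compact normal subgroup. The proof of necessity relies on a lemma from voting theory. We also extend the reconstruction of $G$ from its representations to all isometry groups of locally compact separable metric spaces, and in particular to all non-archimedean Polish groups.
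\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The duality theorems of harmonic analysis describe a topological group in terms of its unitary representations. How far do they reach once local compactness is given up? This paper answers one form of that question for Roelcke-precompact groups.

Throughout, groups are Hausdorff and a \textit{representation} $\pi$ of $G$ is a strongly continuous unitary representation on a complex Hilbert space $\Hi_\pi$. The functions $g\mapsto\langle\pi(g)\alpha,\beta\rangle$ form the \textit{Fourier--Stieltjes algebra} $\B(G)$. The spectrum of its uniform closure is the \textit{Hilbert compactification} $\Hc(G)$. The \textit{Tannaka monoid} $\T(G)$ consists of the families of operators $(u_\pi)_\pi$ that are compatible with intertwining operators and tensor products (Definition \ref{Tmonoid}). It can be identified with the spectrum of $\B(G)$ itself, and $\Hc(G)$ is then the closure of the image of $G$ in $\T(G)$.

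For a compact group, the theorems of Tannaka \cite{Tannaka} and Kre\u{\i}n \cite{Krein} give $G=\Hc(G)=\T(G)$. For a locally compact group, $G$ is still the group of invertibles of $\T(G)$ \cite{Tatsuuma, Walter72}, but the equality $\T(G)=\Hc(G)$ is usually lost. It fails already for $\Z$, by the Wiener--Pitt phenomenon. Spronk and Stokke \cite{SS} compare the two monoids in that setting.

A different generalization of compactness is \textit{Roelcke-precompactness}: each identity neighborhood $U$ satisfies $G=UFU$ for some finite set $F$. Examples are the oligomorphic permutation groups, the unitary group $\Un(\ell^2)$ and the automorphism group of the Lebesgue probability space. The first of these are \textit{non-archimedean}: their open subgroups form a basis at the identity. For Polish groups with both properties, Tsankov \cite{Tsankov} classified the representations, and Ben Yaacov, Ibarluc\'ia and Tsankov \cite{BIT} identified $\Hc(G)$ with an inverse monoid of partial elementary maps. Barritault \cite{Barritault} then established the following duality, where $\A$ is the linear span of the indicator functions of open cosets.

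\begin{fact}\label{Barr}
Let $G$ be a Roelcke-precompact non-archimedean Polish group.
\begin{enumerate}
\item Every multiplicative linear functional on $\A$ is positive and continuous.
\item $\T(G)=\Hc(G)$.
\item $G$ is the group of invertibles of this monoid, and on this class of groups the functor $G\mapsto\Rep(G)$ is full and faithful.
\end{enumerate}
\end{fact}

We improve the three items in turn. Let $\RG$ be the linear span of the translates of finite dimensional matrix coefficients of open subgroups of $G$, extended by zero. This algebra contains both $\A$ and the algebra studied by Kre\u{\i}n. A linear functional is \textit{hermitian} if it is real on real functions.

\begin{maintheo}\label{Krein_Intro}
Let $G$ be any topological group. Every non-zero hermitian multiplicative linear functional on $\RG$ is a pointwise limit of evaluation maps. In particular, it is positive and continuous for the uniform norm.
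\end{maintheo}

Our main result gives the exact range of the second item among Roelcke-precompact groups. Call a representation \textit{elementary} if it is induced from a finite dimensional representation of an open subgroup. Call a group \textit{compact-by-non-archimedean} if its quotient by some compact normal subgroup is non-archimedean. Unitary groups carry the strong operator topology.

\begin{maintheo}\label{Tannaka_Intro}
Let $G$ be a Roelcke-precompact topological group. The following are equivalent:
\begin{enumerate}
\item $\T(G)=\Hc(G)$, that is, every multiplicative linear functional on $\B(G)$ is positive.
\item If $f\in\B(G)$ and $\inf_G|f|>0$, then $1/f\in\B(G)$.
\item Every multiplicative linear functional on $\B(G)$ is hermitian.
\item $\Hc(G)$ is an inverse monoid.
\item Every representation of $G$ is a direct sum of elementary representations.
\item For every representation $\pi$, the closure of $\pi(G)$ in $\Un(\Hi_\pi)$ is compact-by-non-archimedean.
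\end{enumerate}
If $G$ is a closed subgroup of a unitary group, these conditions hold if and only if $G$ is compact-by-non-archimedean.
\end{maintheo}

Thus the duality holds for $\mathrm{SU}(2)^\N\rtimes S_\infty$, which neither the compact theory nor Fact \ref{Barr} covers. It fails for every Roelcke-precompact closed subgroup of $\Un(\ell^2)$ whose identity component is not compact.

The difficult implication is $(4)\Rightarrow(5)$, because it has to produce open subgroups where none are given. They arise as stabilizers of minimal non-zero projections in the weak closure of $\pi(G)$. To find such projections, we must show that arbitrarily many projections close enough to the identity cannot have product zero. This does not follow from compactness: Lawson \cite{Lawson} built compact semilattices without small subsemilattices. We exclude this behavior by combining Roelcke-precompactness with a fact about elections: there is always a committee of bounded size such that no candidate is preferred to all its members by almost all voters \cite{JMW, CLRVW}.

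Finally, the third item of Fact \ref{Barr} does not require Roelcke-precompactness.

\begin{maintheo}\label{recons_Intro}
Let $G$ be either a compact-by-non-archimedean closed subgroup of a unitary group, or the isometry group of a locally compact separable metric space.
\begin{enumerate}
\item The canonical map is a topological isomorphism of $G$ onto the group of invertibles of $\T(G)$.
\item For every topological group $H$, each admissible functor $\Rep(G)\to\Rep(H)$ (Definition \ref{admissible}) comes from a unique continuous morphism $H\to G$.
\end{enumerate}
\end{maintheo}

This applies to every non-archimedean Polish group, as such a group is closed in $S_\infty\leq\Un(\ell^2)$. The proof is a reduction to the known locally compact case.

Several other ideas come from earlier work. The use of B.H. Neumann's Lemma in Theorem \ref{Krein_Intro} follows \cite{Barritault}. Taking complex powers of a positive element of the spectrum is a classical device for measure algebras and Fourier--Stieltjes algebras; see \cite{Walter75}. Self-adjoint semigroups of partial isometries are studied in general by Popov and Radjavi \cite{PR}. Tsankov \cite{Tsankov} and Chevalier and Hrushovski \cite{CH} derive structure theorems from the assumption that inner products take few values. We use that idea for one of the easy implications of Theorem \ref{structure}.

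Section \ref{Prelim} sets up the two monoids. Theorem \ref{Krein_Intro} is proved in Section \ref{Krein}. Section \ref{PI}, the core of the paper, describes the representations whose weak closure consists of partial isometries. Theorems \ref{Tannaka_Intro} and \ref{recons_Intro} are proved in Sections \ref{Tannaka} and \ref{Conc}, and the latter ends with two questions that we leave open.

\section{Preliminaries}\label{Prelim}

We collect here the definitions and the facts that are valid for an arbitrary topological group $G$. Write $f^\pi_{\alpha,\beta}(g)=\langle\pi(g)\alpha,\beta\rangle$ and, for $f\in\B(G)$,
$$\|f\|_\B=\inf\big\{\|\alpha\|\,\|\beta\| : f=f^\pi_{\alpha,\beta}\big\}\geq\|f\|_\infty.$$
This makes $\B(G)$ a commutative unital Banach algebra, closed under complex conjugation. Indeed, one can always arrange $\|\alpha\|=\|\beta\|$, after which direct sums give the triangle inequality and completeness, while tensor products give submultiplicativity. A \textit{character} of an algebra is a non-zero multiplicative linear functional. The characters of $\B(G)$ have norm $1$ for $\|\cdot\|_\B$ and form a compact space.

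Let $\Rep(G)$ be the category of all representations of $G$, with the bounded intertwining operators as morphisms.

\begin{defi}\label{Tmonoid}
The \textit{Tannaka monoid} $\T(G)$ consists of the families $u=(u_\pi)_{\pi\in\Rep(G)}$, where $u_\pi$ is a bounded operator on $\Hi_\pi$, such that $u$ is the identity on the trivial representation and
$$hu_\pi=u_\rho h,\qquad u_{\pi\otimes\rho}=u_\pi\otimes u_\rho$$
for all $\pi,\rho$ and every intertwining operator $h\colon\Hi_\pi\to\Hi_\rho$. Products and adjoints are taken coordinatewise, and the topology is that of coordinatewise weak operator convergence. The canonical map $\iota\colon G\to\T(G)$ is given by $\iota(g)_\pi=\pi(g)$.
\end{defi}

The next lemma is standard; compare \cite{Barritault}. It shows in particular that $\T(G)$ can be regarded as a set.

\begin{lem}\label{spectrum}
The formula $\chi_u(f^\pi_{\alpha,\beta})=\langle u_\pi\alpha,\beta\rangle$ defines a homeomorphism $u\mapsto\chi_u$ from $\T(G)$ onto the space of characters of $\B(G)$. Moreover, every $u_\pi$ is a contraction.
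\end{lem}

\begin{proof}
Since inclusions are intertwining operators, $u$ preserves closed invariant subspaces and respects direct sums. If $f^\pi_{\alpha,\beta}=0$, then $\beta$ is orthogonal to the closed span of $\pi(G)\alpha$, which contains $u_\pi\alpha$. Applying this to direct sums shows that $\chi_u$ is well defined and linear. It is unital and multiplicative by the other two conditions.

Conversely, a character $\chi$ satisfies $|\chi(f^\pi_{\alpha,\beta})|\leq\|\alpha\|\|\beta\|$, so the formula determines contractions $u_\pi$. They commute with intertwining operators because $f^\rho_{h\alpha,\beta}=f^\pi_{\alpha,h^*\beta}$, and the other conditions hold because $\chi$ is a character. The topologies agree by definition.
\end{proof}

We identify $u$ with $\chi_u$. Evaluations are dense in the spectrum of a unital C*-algebra of bounded functions. Hence $\Hc(G)$, the set of characters that are continuous for $\|\cdot\|_\infty$, is the closure of $\iota(G)$ in $\T(G)$. It is also the set of \textit{positive} characters, those with $\chi(f)\geq0$ whenever $f\geq0$. Indeed, a positive character is hermitian and satisfies $|\chi(f)|^2=\chi(|f|^2)\leq\|f\|_\infty^2$.

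For a representation $\pi$, let $S_\pi$ be the closure of $\pi(G)$ in the weak operator topology. It is a compact set of contractions, closed under products and adjoints. By compactness,
\begin{equation}\label{Spi}
S_\pi=\{u_\pi : u\in\Hc(G)\}.
\end{equation}

Let $V$ be an open subgroup of $G$ and $\sigma$ a representation of $V$. The induced representation $\pi=\Ind_V^G\sigma$ is characterized by the existence of a $V$-equivariant isometry $J\colon\Hi_\sigma\to\Hi_\pi$ such that
$$\Hi_\pi=\bigoplus_{gV\in G/V}\pi(g)J\Hi_\sigma.$$
Thus $f^\pi_{J\alpha,J\beta}$ is the extension by zero of $f^\sigma_{\alpha,\beta}$.

\begin{defi}
A representation $\pi$ is \textit{locally finite} if the finite dimensional subspaces that are invariant under some open subgroup of $G$ span a dense subspace of $\Hi_\pi$.
\end{defi}

\begin{lem}\label{locfin}
Every representation of a compact-by-non-archimedean group is locally finite.
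\end{lem}

\begin{proof}
The closed span in the definition is $G$-invariant. Passing to its orthogonal complement, it suffices to find one such non-zero subspace in each non-zero representation $\pi$.

Let $K$ be a compact normal subgroup with $G/K$ non-archimedean. By the Peter--Weyl Theorem, some non-zero finite rank projection $q$ commutes with $\pi(K)$. Writing $\|\cdot\|_2$ for the Hilbert--Schmidt norm, the set $\{g:\|\pi(g)q\pi(g)^*-q\|_2<1/2\}$ is an open identity neighborhood and a union of cosets of $K$. It therefore contains an open subgroup $V$. The element of least $\|\cdot\|_2$-norm in the closed convex hull of $\{\pi(v)q\pi(v)^*:v\in V\}$ is non-zero, self-adjoint and compact, and it commutes with $\pi(V)$. Take its eigenspace for a non-zero eigenvalue.
\end{proof}

We will need two combinatorial results. The first one is from \cite{Neumann}.

\begin{theo}[B.H. Neumann's Lemma]
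No group is a finite union of left cosets of subgroups of infinite index.
\end{theo}

In the second one, $P$ is a set of voters, $W$ is a set of candidates, and $r_q(c)$ is the rating that $q$ gives to $c$. Results of this type are due to Jiang, Munagala and Wang \cite{JMW}, and much better constants are known \cite{CLRVW}. We include a short proof of the weak form that we use. It follows the method of sampling from an equilibrium lottery, as in \cite{JMW, CRW}.

\begin{lem}\label{committee}
Let $\mu$ be a probability measure on a finite set $P$, let $W$ be a non-empty set and, for $q\in P$, let $r_q\colon W\to\Z$ have finite range. There exist $c_1,\dots,c_6\in W$ such that
$$\forall h\in W,\qquad \mu\big\{q : r_q(h)>\max_i r_q(c_i)\big\}\leq 7/8.$$
\end{lem}

\begin{proof}
Identifying candidates with the same ratings, we may assume that $W$ is finite. Put $A(h,c)=\mu\{q:r_q(h)>r_q(c)\}$. The minimax theorem, applied to the antisymmetric matrix $A-A^{\mathsf T}$, gives a probability measure $m$ on $W$ with $\sum_c m(c)(A(h,c)-A(c,h))\leq0$ for every $h$. Since $A(h,c)+A(c,h)\leq1$, we get
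$$\int m\{c:r_q(c)<r_q(h)\}\,d\mu(q)=\sum_c m(c)A(h,c)\leq 1/2.$$
Let $t_q$ be the least integer with $m\{c:r_q(c)\leq t_q\}\geq2/3$. When $r_q(h)>t_q$ the integrand is at least $2/3$, so $\mu\{q:r_q(h)>t_q\}\leq3/4$ for every $h$.

Draw $c_1,\dots,c_6$ independently according to $m$. For each $q$, the probability that $\max_ir_q(c_i)<t_q$ is at most $(2/3)^6<1/8$. So for some outcome, $\mu\{q:\max_ir_q(c_i)<t_q\}\leq1/8$. A voter with $r_q(h)>\max_ir_q(c_i)$ lies in one of these two sets.
\end{proof}

\section{Kre\u{\i}n's theorem over open subgroups}\label{Krein}

In this section $G$ is any topological group. We prove Theorem \ref{Krein_Intro} and deduce a sufficient condition for the equality $\T(G)=\Hc(G)$.

Given $g\in G$, an open subgroup $V$ and a continuous morphism $\sigma\colon V\to\mathrm O(n)$, define a matrix-valued function on $G$ by
$$M_{g,V,\sigma}(x)=\begin{cases}\sigma(g^{-1}x)&\text{if }x\in gV,\\0&\text{otherwise.}\end{cases}$$
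Then $\RG$ is the complex linear span of the entries of these functions. Unitary morphisms $\sigma$ give the same span, since $\mathrm U(n)\subseteq\mathrm O(2n)$. The span is invariant under left and right translations and under complex conjugation. It is a unital algebra, because a non-empty intersection $gV\cap g'V'$ is a coset of $V\cap V'$. Finally, for $\pi=\Ind_V^G\sigma$ and $\alpha,\beta\in\C^n$ we have
\begin{equation}\label{coef}
\langle M_{g,V,\sigma}(\cdot)\alpha,\beta\rangle=f^\pi_{J\alpha,\pi(g)J\beta},
\end{equation}
so $\RG\subseteq\B(G)$. We apply functionals to matrices entry by entry.

\begin{lem}\label{herm}
The restriction to $\RG$ of a character $\chi$ of $\B(G)$ is hermitian.
\end{lem}

\begin{proof}
Let $M=M_{g,V,\sigma}$ and $Z=\chi(M)$. We must show that $Z$ is real. The function $\1_{gV}$ is idempotent, so $\chi(\1_{gV})\in\{0,1\}$. If this value is $0$, then $Z=0$ because $M=\1_{gV}M$. Otherwise, $M^{\mathsf T}M=\1_{gV}I$ gives $Z^{\mathsf T}Z=I$. By \eqref{coef}, $Z$ is a contraction of $\C^n$, hence so is $Z^{-1}=Z^{\mathsf T}$. Thus $Z$ is unitary and $Z^*=Z^{\mathsf T}$.
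\end{proof}

\begin{proof}[Proof of Theorem \ref{Krein_Intro}]
Let $\chi$ be a hermitian character of $\RG$ and let $M_i=M_{g_i,V_i,\sigma_i}$ for $1\leq i\leq k$, where we may assume that $M_1$ is the constant $1$. We look for $x\in G$ such that $M_i(x)$ is arbitrarily close to $\chi(M_i)$ for all $i$.

Let $\mathcal F$ be the set of open cosets $D$ with $\chi(\1_D)=1$. It is closed under finite intersections and under passing to larger open cosets. If a member of $\mathcal F$ is partitioned into finitely many open cosets, one of them is in $\mathcal F$. Let $I=\{i:g_iV_i\in\mathcal F\}$ and note that $\chi(M_i)=0$ for $i\notin I$.

Start with the coset $gV=\bigcap_{i\in I}g_iV_i\in\mathcal F$. Replace $V$ by the intersection of those $V\cap V_i$ that have finite index in $V$, and $gV$ by a coset of the new group that lies in $\mathcal F$ and in the old coset. Now each $V\cap V_i$ is equal to $V$ or has infinite index in $V$. For $i\notin I$ we have $gV\not\subseteq g_iV_i$. Hence $D_i=V\cap g^{-1}g_iV_i$ is empty or is a coset of a subgroup of infinite index in $V$.

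Let $\sigma=\bigoplus_{i\in I}\sigma_i|_V$, let $K$ be the compact group $\overline{\sigma(V)}$, and let $Z=\chi(M_{g,V,\sigma})$, a real matrix. We claim that $Z\in K$. Otherwise the compact sets $K$ and $KZ$ are disjoint, and some real polynomial is close to $0$ on the first and to $1$ on the second. Averaging over left translations by $K$ and subtracting a constant, we get a polynomial $Q$ with $Q|_K=0$ and $Q(Z)\neq0$. But $\1_{gV}\cdot(Q\circ M_{g,V,\sigma})=0$, and applying $\chi$ gives $Q(Z)=0$. This proves the claim.

Let $O$ be an open neighborhood of $Z$ in $K$. Since $\sigma(V)$ is dense in the compact group $K$, finitely many left translates of $\sigma^{-1}(O)$ cover $V$. By B.H. Neumann's Lemma, there is $v\in\sigma^{-1}(O)$ outside $\bigcup_{i\notin I}D_i$. Put $x=gv$. For $i\notin I$ we have $M_i(x)=0=\chi(M_i)$. For $i\in I$, let $Z_i$ be the corresponding diagonal block of $Z$. The identity $\1_{gV}M_i=\sigma_i(g_i^{-1}g)M_{g,V,\sigma_i|_V}$ gives
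$$\chi(M_i)=\sigma_i(g_i^{-1}g)Z_i\qquad\text{and}\qquad M_i(x)=\sigma_i(g_i^{-1}g)\sigma_i(v).$$
These are as close as we wish when $O$ is small.
\end{proof}

\begin{coro}\label{sufficient}
If every representation of $G$ is a direct sum of elementary representations, then $\T(G)=\Hc(G)$.
\end{coro}

\begin{proof}
In an elementary representation, the vectors $\pi(g)J\alpha$ span a dense subspace, and the coefficient of two such vectors is a two-sided translate of some $f^\pi_{J\alpha,J\beta}\in\RG$. So the hypothesis makes $\RG$ dense in $\B(G)$ for $\|\cdot\|_\B$. By Lemma \ref{herm} and Theorem \ref{Krein_Intro}, a character of $\B(G)$ is a pointwise limit of evaluations on $\RG$. All these functionals have norm $1$, so the convergence holds on $\B(G)$.
\end{proof}

\begin{rem}
Suppose that $G$ is a Roelcke-precompact non-archimedean Polish group. A finite dimensional representation of an open subgroup $V$ has open kernel, and this kernel has finite index in $V$. Thus $\RG=\A$ is spanned by real idempotents, all its characters are hermitian, and we recover the first item of Fact \ref{Barr}.

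In \cite{Barritault}, the families $(u_\pi)$ are indexed by the finite sums of irreducible representations only. For the groups considered there, both definitions give $\Hc(G)$. Beyond that class, infinite sums are needed to keep the families bounded: for the circle group, finite sums would give $\C^*$.
\end{rem}

\section{Weak closures made of partial isometries}\label{PI}

The following structure theorem concerns one representation at a time.

\begin{theo}\label{structure}
Let $\pi$ be a representation of a Roelcke-precompact group $G$. The following are equivalent:
\begin{enumerate}
\item[(a)] Every element of $S_\pi$ is a partial isometry.
\item[(b)] $\pi$ is a direct sum of elementary representations.
\item[(c)] The closure of $\pi(G)$ in $\Un(\Hi_\pi)$ is compact-by-non-archimedean.
\item[(d)] $\pi$ is locally finite.
\end{enumerate}
\end{theo}

Until the end of Proposition \ref{atom}, we assume that $G$ is Roelcke-precompact and that $\pi$ is a non-zero representation satisfying (a). Write $S=S_\pi$ and let $E$ be the set of orthogonal projections in $S$. It contains $s^*s$ and $ss^*$ for every $s\in S$.

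\begin{lem}\label{semilattice}
The elements of $E$ commute. The set $E$ is closed under products and is compact in the weak operator topology.
\end{lem}

\begin{proof}
Let $e,f\in E$. Then $p=fef=(ef)^*(ef)$ is a projection. A vector in its range loses no norm under $f$, then $e$, so it is fixed by both. On the kernel of $p$, the operator $ef$ vanishes. So $ef=p$ is self-adjoint, and $ef=fe\in E$. Finally, a positive partial isometry is a projection, so $E$ is the closed set of positive elements of $S$.
\end{proof}

Fix a unit vector $\xi$ and put $\mu(p)=\|p\xi\|^2$. This is a finitely additive probability measure on the Boolean algebra of projections generated by $E$.

We use Roelcke-precompactness in the following form, which holds in any Roelcke-precompact group. For Polish groups it is an instance of the approximate oligomorphy of \cite{BT}.

\begin{lem}\label{cover}
For every identity neighborhood $U$, there is a finite cover of $G^2$ with the following property. If $(g,h)$ and $(g',h')$ lie in the same member of the cover, there are $u,v,w\in U$ with $g'=ugv$ and $h'=uhw$.
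\end{lem}

\begin{proof}
Take a symmetric identity neighborhood $U_1$ with $U_1^4\subseteq U$, and a finite $F_1$ with $G=U_1F_1U_1$. Take a symmetric identity neighborhood $U_2\subseteq U_1$ with $a^{-1}U_2a\subseteq U_1$ for all $a\in F_1$, and a finite $F_2$ with $G=U_2F_2U_2$. The sets
$$\{(uav,ubw):u,v,w\in U_1^2\},\qquad a\in F_1,\ b\in F_2,$$
have the stated property. To see that they cover $G^2$, write $g=u_1av_1$ with $u_1,v_1\in U_1$, and then $u_1^{-1}h=u_2bw$ with $u_2,w\in U_2$. We obtain $g=(u_1u_2)\,a\,(a^{-1}u_2^{-1}a\,v_1)$ and $h=(u_1u_2)\,b\,w$.
\end{proof}

The next lemma says that nearby elements of $E$ are \textit{exactly} equal outside a projection of small measure.

\begin{lem}\label{exact}
For every $\eta>0$, there is a finite set $F\subseteq E$ such that for every $e'\in E$, there exist $e\in F$ and $f\in E$ with
$$\mu(1-f)\leq\eta\qquad\text{and}\qquad fe=fe'.$$
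\end{lem}

\begin{proof}
Apply Lemma \ref{cover} to the symmetric neighborhood $U=\{g:\|\pi(g)\xi-\xi\|<\sqrt\eta/12\}$. The closures of the images of the members of the cover form a finite closed cover of $S^2$. Fix $e\in E$. Discarding the members that miss $(e,e)$, we find a neighborhood of $e$ in $E$ such that, for every $e'$ in it, some member contains both $(e,e)$ and $(e',e)$. By compactness of $E$, it suffices to construct $f$ for such an $e'$.

We omit $\pi$ from the notation. There are nets $g_i,h_i\in G$ and $u_i,v_i,w_i\in U$ such that, weakly,
$$g_i\to e,\qquad h_i\to e,\qquad u_ig_iv_i\to e',\qquad u_ih_iw_i\to e.$$
Passing to a subnet, let $u_i,v_i,w_i$ converge weakly to $u,v,w\in S$. As $v$ is a partial isometry, $v_iv^*v\to v$ weakly and $\|v_iv^*v\alpha\|=\|v\alpha\|$ for all $\alpha$. So this convergence is strong, and the same holds for $u$ and $w$. We may therefore pass to the limit in
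$$\langle (u_ig_iv_i)\,v^*v\alpha,\ u_iu^*u\beta\rangle=\langle g_i\,(v_iv^*v)\alpha,\ u^*u\beta\rangle,$$
which gives $u^*e'v^*v=u^*uev$. Multiplying by $u$ on the left, we get $(uu^*)e'(v^*v)=uev$. The left side is a projection, so $uev=(uev)(uev)^*$. Since $e$, $u^*u$ and $vv^*$ commute, it follows that
$$(uu^*)(v^*v)\,e'=(uvv^*u^*)(ueu^*).$$
The same computation with $h_i$ and $w_i$ yields
$$(uu^*)(w^*w)\,e=(uww^*u^*)(ueu^*).$$
All the factors in parentheses belong to $E$. Put
$$f=(v^*v)(w^*w)(uvv^*u^*)(uww^*u^*)\in E.$$
Then $f\leq uu^*$, and multiplying the two identities by $f$ gives $fe'=f\,ueu^*=fe$. Finally, $f$ is a product of twelve contractions from the weak closure of $\pi(U)$. Each moves $\xi$ by at most $\sqrt\eta/12$, so $\|\xi-f\xi\|\leq\sqrt\eta$.
\end{proof}

We come to the central step.

\begin{prop}\label{key}
There exist $\eps>0$ and a non-zero $k\in E$ such that $k\leq f$ for every $f\in E$ with $\mu(1-f)\leq\eps$.
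\end{prop}

\begin{proof}
We pass to complements. The set $C=\{1-e:e\in E\}$ is compact and closed under finite joins. Let $C_\eps=\{c\in C:\mu(c)\leq\eps\}$. The projection $\bigvee C_\eps$ is the strong limit of the finite joins of elements of $C_\eps$, so it belongs to $C$. If it differs from $1$ for some $\eps>0$, we take $k=1-\bigvee C_\eps$. Assume for a contradiction that $\bigvee C_\eps=1$ for every $\eps>0$.

\smallskip
\textit{The election.} Let $\eta=1/200$ and let $F$ be given by Lemma \ref{exact}. Let $P$ be the set of atoms $q$ of the finite Boolean algebra generated by $F$ such that $\mu(q)>0$. Then $\mu$ defines a probability measure on $P$. By our assumption, there are $b_1,\dots,b_N\in C_{\eta/|P|}$ whose join $b$ satisfies $\mu(qb)\geq\frac34\mu(q)$ for all $q\in P$. Put $\delta=\min_{q\in P}\mu(q)/(4N)$.

If $c\in C$ and $\mu(qc)\leq\mu(q)/2$, then $\sum_j\mu(q(1-c)b_j)\geq\mu(q(1-c)b)\geq\mu(q)/4$. Hence there is $j\leq N$ with
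\begin{equation}\label{gain}
\mu\big(q(c\vee b_j)\big)\geq\mu(qc)+\delta.
\end{equation}
Take $P$ as the set of voters and $C_\eta$ as the set of candidates, with ratings
$$r_q(c)=\begin{cases}\lfloor\mu(qc)/\delta\rfloor&\text{if }\mu(qc)\leq\mu(q)/2,\\-1&\text{otherwise.}\end{cases}$$
Let $c_1,\dots,c_6\in C_\eta$ be given by Lemma \ref{committee}, and let $c$ be their join.

\smallskip
\textit{A candidate who beats the committee.} For each $q\in P$ with $\mu(qc)\leq\mu(q)/2$, choose $j(q)$ as in \eqref{gain}. Let $c'\in C$ be the join of $c$ and of these $b_{j(q)}$. There are at most $|P|$ of them, so $\mu(c')\leq7\eta$. Lemma \ref{exact}, applied to $1-c'$, gives $e\in F$ and $h\in C_\eta$ such that
$$d:=c'\vee h=(1-e)\vee h.$$
We have $\mu(d)\leq8\eta$. Call $q\in P$ \textit{good} if $\mu(qd)\leq\mu(q)/2$. The other voters have total measure at most $2\mu(d)\leq16\eta<1/8$.

Let $q$ be good. Since $q$ is an atom, either $q\leq 1-e$ or $q\leq e$. The first case would give $q\leq d$, so the second one holds, and $qd=qh$. Thus $\mu(qh)\leq\mu(q)/2$. Also $c\leq d$, so $j(q)$ is defined, and for every $i$,
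$$\mu(qh)=\mu(qd)\geq\mu(qc')\geq\mu(qc)+\delta\geq\mu(qc_i)+\delta.$$
Therefore $r_q(h)>\max_ir_q(c_i)$. This holds on a set of voters of measure greater than $7/8$, contradicting the choice of $c_1,\dots,c_6$.
\end{proof}

\begin{prop}\label{atom}
$\pi$ has a non-zero elementary subrepresentation.
\end{prop}

\begin{proof}
Let $\eps$ and $k$ be as in Proposition \ref{key}, and apply Lemma \ref{exact} with $\eta=\eps$. If $fe=fe'$ and $\mu(1-f)\leq\eps$, then $k\leq f$ and $ke=ke'$. So the set $kE=\{e\in E:e\leq k\}$ is finite. In particular, $E$ has a minimal non-zero element $a\leq k$.

The conjugates $\pi(g)a\pi(g)^*$ are also minimal non-zero elements of $E$, so any two of them are equal or orthogonal. Let $V=\{g:\pi(g)a\pi(g)^*=a\}$. If $\zeta\in a\Hi_\pi$ is a unit vector, this subgroup contains $\{g:\langle\pi(g)\zeta,\zeta\rangle\neq0\}$. Hence $V$ is open.

Let $U=\{g\in V:\|\pi(g)\xi-\xi\|<\sqrt\eps/2\}$. Each $s$ in the weak closure $\overline{\pi(U)}$ satisfies $\|s^*s\xi-\xi\|\leq\sqrt\eps$. So $s^*s\geq k\geq a$, and $s$ is isometric on $a\Hi_\pi$. For $\zeta\in a\Hi_\pi$, the weakly compact set $\overline{\pi(U)}\zeta$ is thus contained in a sphere centered at $0$, and is norm compact. It follows that $\pi(U)X$ is a totally bounded subset of $a\Hi_\pi$ whenever $X$ is.

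By Roelcke-precompactness, $G=UF_0U$ with $F_0$ finite, and then $V=U(F_0\cap V)U$. So every orbit of $V$ in $a\Hi_\pi$ is totally bounded. The image of $V$ in $\Un(a\Hi_\pi)$ therefore has compact closure, and the Peter--Weyl Theorem provides a non-zero finite dimensional $V$-invariant subspace $L\subseteq a\Hi_\pi$. The subspaces $\pi(g)L$, for $gV\in G/V$, are pairwise orthogonal. Their sum is the representation induced from $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
(a)$\Rightarrow$(b). If $\rho$ is a subrepresentation of $\pi$, the elements of $S_\rho$ are the restrictions of those of $S_\pi$ to a reducing subspace. So $\rho$ also satisfies (a). By Proposition \ref{atom}, a maximal orthogonal family of elementary subrepresentations spans $\Hi_\pi$.

(b)$\Rightarrow$(c). We have $\Hi_\pi=\bigoplus_{x\in X}L_x$, where the $L_x$ are non-zero finite dimensional subspaces permuted by $G$. Let $\Gamma$ be the group of all unitaries that permute the $L_x$. If a net $\gamma_i\in\Gamma$ converges in $\Un(\Hi_\pi)$, then each $\gamma_iL_x$ is eventually constant. So $\Gamma$ is closed, and it maps continuously onto the non-archimedean group $\Sigma$ of dimension-preserving permutations of $X$. This map has compact kernel $K=\prod_x\Un(L_x)$, and a choice of orthonormal bases gives it a continuous section. It is thus the quotient map by a compact subgroup, so it is closed. Consequently, for every closed subgroup $\Gamma'\leq\Gamma$, the quotient $\Gamma'/(\Gamma'\cap K)$ embeds topologically in $\Sigma$.

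(c)$\Rightarrow$(d). Apply Lemma \ref{locfin} to the closure of $\pi(G)$, and pull the open subgroups back to $G$.

(d)$\Rightarrow$(a). Let $q$ be a finite rank projection commuting with $\pi(V)$, where $V$ is an open subgroup. The function $s\mapsto\|qsq\|_2$ is continuous on $S_\pi$ and constant on each of the finitely many sets $\pi(VgV)$. So it has finite range. Let $s\in S_\pi$ and $p=s^*s$. The positive operators $A_n=qp^nq$ decrease, and
$$\|A_n\|_2^2-\|A_{n+1}\|_2^2=\tr\big((A_n-A_{n+1})(A_n+A_{n+1})\big)\geq\|A_n-A_{n+1}\|_2^2.$$
Since $p^n\in S_\pi$, we must have $A_n=A_{n+1}$ for some $n\geq1$. That is, $qp^n(1-p)q=0$. For a vector in the range of $q$, the spectral measure of $p$ is then carried by $\{0,1\}$, so $(p-p^2)q=0$. By (d), $p=p^2$, and $s$ is a partial isometry.
\end{proof}

\section{The Tannaka monoid: when is it \texorpdfstring{$\Hc(G)$}{H(G)}?}\label{Tannaka}

It remains to connect condition (a) of Theorem \ref{structure} with the Tannaka monoid. The two lemmas below hold for every topological group $G$. Recall that a monoid is \textit{inverse} if for each $s$ there is a unique $t$ with $sts=s$ and $tst=t$. The first lemma is known; see \cite{BIT}.

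\begin{lem}\label{inverse}
$\Hc(G)$ is an inverse monoid if and only if $S_\pi$ consists of partial isometries for every representation $\pi$.
\end{lem}

\begin{proof}
Suppose that two contractions satisfy $sts=s$. Then $ts$ and $st$ are contractive idempotents, hence orthogonal projections. The operator $s$ is isometric on the range of $ts$ and zero on its kernel. So $s$ is a partial isometry, with $ts=s^*s$ and $st=ss^*$. If moreover $tst=t$, then $t=s^*st=s^*ss^*=s^*$. Conversely, $t=s^*$ satisfies both equations when $s$ is a partial isometry. Now use \eqref{Spi}.
\end{proof}

\begin{lem}\label{powers}
If every character of $\B(G)$ is hermitian, then $u_\pi$ is a partial isometry for all $u\in\T(G)$ and all $\pi$.
\end{lem}

\begin{proof}
Let $p=u^*u\in\T(G)$. For $\operatorname{Re}z>0$, the function $t\mapsto t^z$, with $0^z=0$, is continuous and multiplicative on $[0,1]$. Put $p^z=(p_\pi^z)_\pi$. This family commutes with intertwining operators by polynomial approximation, and $(p_\pi\otimes p_\rho)^z=p_\pi^z\otimes p_\rho^z$. So $p^z\in\T(G)$.

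For $f\in\B(G)$, the function $z\mapsto\chi_{p^z}(f)$ is holomorphic. If $f$ is real, it is real-valued by hypothesis, hence constant. Real functions span $\B(G)$, so $p^z$ does not depend on $z$. In particular $p^2=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tannaka_Intro}]
(1)$\Rightarrow$(2). Each character is a limit of evaluations, so $|\chi(f)|\geq\inf_G|f|>0$. By Gel'fand theory, $f$ is invertible in $\B(G)$.

(2)$\Rightarrow$(3). If $f$ is real and $\chi(f)$ is not, then $f-\chi(f)$ is bounded away from zero. It is therefore invertible, although it lies in the kernel of $\chi$.

(3)$\Rightarrow$(4) follows from Lemmas \ref{powers} and \ref{inverse}. Conditions (4), (5) and (6) are equivalent by Lemma \ref{inverse} and Theorem \ref{structure}. Corollary \ref{sufficient} gives (5)$\Rightarrow$(1).

If $G$ is compact-by-non-archimedean, (5) holds by Lemma \ref{locfin} and Theorem \ref{structure}. If $G$ is closed in a unitary group, the converse is (6) applied to the inclusion.
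\end{proof}

\begin{coro}
Let $G$ be a Roelcke-precompact closed subgroup of a unitary group whose identity component is not compact. Then $\T(G)\neq\Hc(G)$, and there is $f\in\B(G)$ with $\inf_G|f|>0$ and $1/f\notin\B(G)$.
\end{coro}

\begin{proof}
If $K$ is a compact normal subgroup and $G/K$ is non-archimedean, then the identity component of $G$ is a closed subgroup of $K$.
\end{proof}

\begin{rem}
\leavevmode
\begin{enumerate}
\item An extension of a Roelcke-precompact group by a compact normal subgroup $K$ is Roelcke-precompact. Indeed, $G=UFKU$ with $F$ finite, and $FK$ is covered by finitely many sets $Ug$. So the conditions of Theorem \ref{Tannaka_Intro} hold for $K^\N\rtimes\Gamma$, for every compact group $K$ and every closed oligomorphic group $\Gamma\leq S_\infty$.

\item Under these conditions, every representation is a direct sum of irreducible ones, as in \cite{Tsankov}. Indeed, an operator $T$ commuting with an elementary representation $\pi=\Ind_V^G\sigma$ is determined by the matrices $J^*\pi(g)TJ$, for $g$ in a finite set of representatives of $V\backslash G/V$. So the commutant of $\pi$ is finite dimensional.
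\end{enumerate}
\end{rem}

\section{Recovering \texorpdfstring{$G$}{G} from \texorpdfstring{$\T(G)$}{T(G)}}\label{Conc}

We now drop Roelcke-precompactness. The monoid $\T(G)$ may then be much larger than $\Hc(G)$, but we can still determine its invertible elements. By Lemma \ref{spectrum}, these are the $u$ for which every $u_\pi$ is unitary. We use the following results.

\begin{fact}[{\cite[Th.~1]{Walter72}}]\label{Walter}
If $\Lambda$ is a locally compact group, every unitary element of the spectrum of $\B(\Lambda)$ is the evaluation at a point of $\Lambda$.
\end{fact}

\begin{fact}\label{isom}
Let $G$ be the isometry group of a locally compact separable metric space.
\begin{enumerate}
\item \cite{GK} $G$ is isomorphic to a closed subgroup of a group $\prod_{n\in\N}(\Lambda_n^\N\rtimes S_\infty)$, where each $\Lambda_n$ is locally compact and Polish.
\item \cite{KS} Every identity neighborhood of $G$ contains a closed subgroup $N$ with open normalizer such that $G/N$ is locally compact.
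\end{enumerate}
\end{fact}

\begin{defi}
Let $\rho$ be a representation of $G$. A closed subspace $L\subseteq\Hi_\rho$ has \textit{locally compact type} if there are an open subgroup $V$ leaving $L$ invariant, a continuous morphism $\theta$ from $V$ to a locally compact group $\Lambda$, and a representation $\sigma$ of $\Lambda$ on $L$, such that $\rho(v)|_L=\sigma(\theta(v))$ for all $v\in V$.
\end{defi}

Replacing $\Lambda$ by a closed subgroup, we may always assume that $\theta(V)$ is dense.

\begin{prop}\label{unitaries}
Assume that in every representation of $G$, the subspaces of locally compact type span a dense subspace. Then every invertible element $u$ of $\T(G)$ lies in $\Hc(G)$.
\end{prop}

\begin{proof}
Using direct sums, it suffices to show that $u_\rho\zeta$ is in the norm closure of $\rho(G)\zeta$ for every $\rho$ and every $\zeta\in\Hi_\rho$. By density, we may take $\zeta=\zeta_1+\dots+\zeta_n$, where $\zeta_i$ is in a subspace $L_i$ of locally compact type. The subspace $\bigoplus_iL_i$ of $\rho^{\oplus n}$ has locally compact type too, as one sees by intersecting the groups $V$ and multiplying the groups $\Lambda$. Replacing $\zeta$ by $(\zeta_1,\dots,\zeta_n)$, we may thus assume that $\zeta$ lies in a single such subspace $L$. Let $V,\theta,\Lambda,\sigma$ be as in the definition, with $\theta(V)$ dense.

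Let $\lambda$ be the representation of $G$ on $\ell^2(G/V)$. The isometry $\Delta\colon\delta_x\mapsto\delta_x\otimes\delta_x$ intertwines $\lambda$ and $\lambda\otimes\lambda$. So the unit vector $\omega=u_\lambda\delta_V$ satisfies $\Delta\omega=\omega\otimes\omega$, which forces $\omega=\delta_{gV}$ for some $g\in G$. Replacing $u$ by $\iota(g)^{-1}u$, we assume that $u_\lambda\delta_V=\delta_V$. Then $\chi_u(\1_V)=1$. For $f\in\B(\Lambda)$, let $\tilde f\in\B(G)$ be the extension by zero of $f\circ\theta$. The map $f\mapsto\chi_u(\tilde f)$ is a character of $\B(\Lambda)$. Let $u'\in\T(\Lambda)$ be the corresponding family.

We check that $u'$ is unitary. If $\tau$ is a representation of $\Lambda$ and $\pi=\Ind_V^G(\tau\circ\theta)$, then $u'_\tau=J^*u_\pi J$. The isometry
$$\Theta\colon\pi(g)J\alpha\longmapsto\delta_{gV}\otimes\pi(g)J\alpha$$
intertwines $\pi$ and $\lambda\otimes\pi$, and the range of $J$ is $\{\beta:\Theta\beta=\delta_V\otimes\beta\}$. Since $\Theta u_\pi=(u_\lambda\otimes u_\pi)\Theta$ and $u_\lambda\delta_V=\delta_V$, this range is invariant under $u_\pi$, and likewise under $u_\pi^{-1}$. So $u'_\tau$ is unitary.

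By Fact \ref{Walter}, $u'$ is the evaluation at some $\ell\in\Lambda$. For $\beta\in L$, we obtain
$$\langle u_\rho\zeta,\beta\rangle=\chi_u(\1_Vf^\rho_{\zeta,\beta})=\chi_{u'}(f^\sigma_{\zeta,\beta})=\langle\sigma(\ell)\zeta,\beta\rangle.$$
For $\beta\perp L$, we have $\1_Vf^\rho_{\zeta,\beta}=0$ and $\langle u_\rho\zeta,\beta\rangle=0$. Hence $u_\rho\zeta=\sigma(\ell)\zeta$, which is in the closure of $\rho(V)\zeta$.
\end{proof}

The following notion is taken from \cite{Barritault}.

\begin{defi}\label{admissible}
A functor $\Phi\colon\Rep(G)\to\Rep(H)$ is \textit{admissible} if it leaves underlying Hilbert spaces and intertwining operators unchanged, and preserves the trivial representation and tensor products.
\end{defi}

\begin{proof}[Proof of Theorem \ref{recons_Intro}]
In the first case, Proposition \ref{unitaries} applies by Lemma \ref{locfin}, with $\Lambda=\Un(L)$.

In the second case, let $\zeta\in\Hi_\rho$ and $\eps>0$. By Fact \ref{isom}, there is a closed subgroup $N$ that moves $\zeta$ by at most $\eps$, whose normalizer $V$ is open and such that $V/N$ is locally compact. The space of $N$-fixed vectors has locally compact type. It contains the vector of least norm in the closed convex hull of $\rho(N)\zeta$, which is within $\eps$ of $\zeta$. So Proposition \ref{unitaries} applies again. Moreover, the natural representation of $\prod_n(\Lambda_n^\N\rtimes S_\infty)$ on $\bigoplus_n\ell^2(\N)\otimes L^2(\Lambda_n)$ is a topological embedding, and Polish subgroups of Polish groups are closed. So in both cases, $G$ is a closed subgroup of a unitary group. Let $\pi_0$ be the inclusion.

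(1) Let $u\in\T(G)$ be invertible. By Proposition \ref{unitaries}, $u=\lim\iota(g_i)$ for some net in $G$. The weak and strong topologies agree on unitaries, so $g_i$ converges to $g=u_{\pi_0}$, which belongs to the closed subgroup $G$. Thus $u=\iota(g)$. The map $\iota$ is continuous, and so is its inverse $u\mapsto u_{\pi_0}$.

(2) Let $\Phi$ be admissible. For $h\in H$, the family $(\Phi(\pi)(h))_\pi$ is an invertible element of $\T(G)$, and it depends continuously and multiplicatively on $h$. By (1), it equals $\iota(p(h))$ for a unique continuous morphism $p\colon H\to G$. This says that $\Phi(\pi)=\pi\circ p$ for every $\pi$.
\end{proof}

\begin{rem}
Theorem \ref{recons_Intro} does not extend to all Roelcke-precompact groups. By \cite{Kirillov, Olshanski}, every representation of $\Un(\Hi)$, $\Hi=\ell^2$, is a sum of subrepresentations of the pairwise disjoint representations $\Hi^{\otimes m}\otimes\overline{\Hi}^{\otimes n}$. Multiplication by $i^{m+n}$ on these spaces defines an invertible element of the Tannaka monoid which does not come from the group.

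We leave two questions open. First, if a Roelcke-precompact closed subgroup of $\Un(\ell^2)$ is the group of invertibles of its Tannaka monoid, must it be compact-by-non-archimedean? Second, as in \cite{Barritault}, Definition \ref{Tmonoid} does not impose compatibility with conjugate representations. Imposing it amounts to keeping only the hermitian characters of $\B(G)$. For which Roelcke-precompact groups are all of those positive?
\end{rem}

\begin{thebibliography}{99}

\bibitem{Barritault} R. Barritault, \emph{Tannaka--Kre\u{\i}n duality for Roelcke-precompact non-archimedean Polish groups}, Fund. Math. \textbf{271} (2025), 97--130. References are to the version arXiv:2403.20077.

\bibitem{BIT} I. Ben Yaacov, T. Ibarluc\'ia and T. Tsankov, \emph{Eberlein oligomorphic groups}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2181--2209.

\bibitem{BT} I. Ben Yaacov and T. Tsankov, \emph{Weakly almost periodic functions, model-theoretic stability, and minimality of topological groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8267--8294.

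\bibitem{CLRVW} M. Charikar, A. Lassota, P. Ramakrishnan, A. Vetta and K. Wang, \emph{Six candidates suffice to win a voter majority}, STOC 2025; arXiv:2411.03390.

\bibitem{CRW} M. Charikar, P. Ramakrishnan and K. Wang, \emph{Approximately dominating sets in elections}, arXiv:2504.20372.

\bibitem{CH} A. Chevalier and E. Hrushovski, \emph{Piecewise interpretable Hilbert spaces}, arXiv:2110.05142.

\bibitem{GK} S. Gao and A. S. Kechris, \emph{On the classification of Polish metric spaces up to isometry}, Mem. Amer. Math. Soc. \textbf{161} (2003), no. 766.

\bibitem{JMW} Z. Jiang, K. Munagala and K. Wang, \emph{Approximately stable committee selection}, STOC 2020; arXiv:1910.14008.

\bibitem{Kirillov} A. A. Kirillov, \emph{Representations of the infinite-dimensional unitary group}, Dokl. Akad. Nauk SSSR \textbf{212} (1973), 288--290.

\bibitem{Krein} M. G. Kre\u{\i}n, \emph{On positive functionals on almost periodic functions}, Dokl. Akad. Nauk SSSR \textbf{30} (1941), 9--12.

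\bibitem{KS} A. Kwiatkowska and S. Solecki, \emph{Spatial models of Boolean actions and groups of isometries}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 405--421.

\bibitem{Lawson} J. D. Lawson, \emph{Lattices with no interval homomorphisms}, Pacific J. Math. \textbf{32} (1970), 459--465.

\bibitem{Neumann} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{Olshanski} G. I. Ol'shanski\u{\i}, \emph{Unitary representations of the infinite-dimensional classical groups $U(p,\infty)$, $SO_0(p,\infty)$, $Sp(p,\infty)$ and the corresponding motion groups}, Funct. Anal. Appl. \textbf{12} (1978), 185--195.

\bibitem{PR} A. I. Popov and H. Radjavi, \emph{Semigroups of partial isometries}, arXiv:1306.1973.

\bibitem{SS} N. Spronk and R. Stokke, \emph{Matrix coefficients of unitary representations and associated compactifications}, Indiana Univ. Math. J. \textbf{62} (2013), 99--148.

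\bibitem{Tannaka} T. Tannaka, \emph{\"Uber den Dualit\"atssatz der nichtkommutativen topologischen Gruppen}, T\^ohoku Math. J. \textbf{45} (1939), 1--12.

\bibitem{Tatsuuma} N. Tatsuuma, \emph{A duality theorem for locally compact groups}, J. Math. Kyoto Univ. \textbf{6} (1967), 187--293.

\bibitem{Tsankov} T. Tsankov, \emph{Unitary representations of oligomorphic groups}, Geom. Funct. Anal. \textbf{22} (2012), 528--555.

\bibitem{Walter72} M. E. Walter, \emph{$W^*$-algebras and nonabelian harmonic analysis}, J. Funct. Anal. \textbf{11} (1972), 17--38.

\bibitem{Walter75} M. E. Walter, \emph{On the structure of the Fourier--Stieltjes algebra}, Pacific J. Math. \textbf{58} (1975), 267--281.

\end{thebibliography}

\end{document}
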